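\documentclass{article}
\usepackage{amssymb, amsmath, amsthm, fullpage}
\def\ol{\overline}
\def\ex{{\rm ex}}
\def\cex{\overline{\rm ex}}
\def\CEX{\overline{\rm EX}}
\begin{document}
\title{\bf Tur\'{a}n number of powers of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{0.9\hsize}
{\small {\bf Abstract.}\ \ The $r$-th power $C_n^r$ of the $n$-cycle is obtained by joining all pairs of vertices at distance at most $r$ on the cycle. In 1961, Ore found the maximum number of edges in an $n$-vertex graph with no Hamilton cycle. We solve this problem for every power and every order. For $p\ge 2$, $n\ge 2p$ and $k=\lfloor n/p\rfloor$, the least number of edges whose removal from $K_n$ destroys all copies of $C_n^{p-1}$ is $\min\{n-2p+2,\binom{k+1}{2}-\varepsilon\}$, where $\varepsilon=1$ if $p$ divides $n$ and $\varepsilon=0$ otherwise. We also find all extremal graphs.}
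\end{center}

\section{Introduction}

\hskip\parindent All graphs are finite and simple. We write $e(G)$, $\delta(G)$ and $\ol G$ for the number of edges, the minimum degree and the complement of $G$, and $d_G(v)$ for the degree of a vertex $v$. The join of $G$ and $H$ is $G\vee H$. The star with $\ell$ edges is $S_\ell$, and $K_\ell^-$ is $K_\ell$ with one edge deleted. If a graph $F$ has at most $n$ vertices, then $F(n)$ is the $n$-vertex graph obtained by adding isolated vertices to $F$.

The Tur\'an number $\ex(n,H)$ is the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. Following Kostochka, Peng and Zhang \cite{KPZ}, we put $\cex(n,H)=\binom n2-\ex(n,H)$ and let $\CEX(n,H)$ be the set of complements of the extremal graphs.

Exact Tur\'an numbers are usually known only when $n$ is large compared with the parameters of $H$. Much recent work aims to remove this restriction for the union $kK_p$ of $k$ disjoint cliques. Kostochka, Peng and Zhang \cite{KPZ} determined $\ex(n,4K_p)$ and the extremal graphs for all $n$ and $p\geq 3$. Together with Xiang \cite{KPXZ}, they did the same for three cliques of arbitrary sizes. For arbitrary $k$, triangles were treated for large $n$ in \cite{ABHP}, and $K_4$ was treated asymptotically in \cite{HHLZ}. The spanning case $n=kp$ is known for all $k$ and $p$.

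\medskip
{\bf Theorem 1.1.} \cite{AF,BM}\ \ {\it If $p\ge3$ and $k\ge 1$, then $\cex(kp,kK_p)=\min\{kp-p+1,\binom{k+1}2\}$.}
\medskip

The natural connected strengthening of a spanning $kK_p$ is $C_n^{p-1}$, the $(p-1)$-th power of a Hamilton cycle, in which every $p$ consecutive vertices form a clique. Seymour \cite{Sey} conjectured that the minimum degree $(1-1/p)n$ of the Hajnal--Szemer\'edi Theorem \cite{HS} already forces $C_n^{p-1}$. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for $n$ large in terms of $p$. We study the corresponding Tur\'an problem. For $p=2$ it was solved by Ore, and Bondy found the extremal graphs.

\medskip
{\bf Theorem 1.2.} \cite{Bondy,Ore}\ \ {\it If $n\ge4$, then $\cex(n,C_n)=n-2$. Moreover, $\CEX(n,C_n)=\{S_{n-2}(n)\}$ for $n\ne5$, and $\CEX(5,C_5)=\{S_3(5),K_3(5)\}$.}
\medskip

Khan and Yuan \cite{KY} solved the problem for $p=3$, that is, for the square of a Hamilton cycle. For higher powers one can apply a general theorem of Alon and Yuster.

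\medskip
{\bf Theorem 1.3.} \cite{AY}\ \ {\it Let $n$ be sufficiently large, and let $H$ be an $n$-vertex graph with no isolated vertices and with maximum degree at most $\sqrt n/40$. Then $\ex(n,H)=\binom{n-1}2+\delta(H)-1$.}
\medskip

This gives $\cex(n,C_n^{p-1})=n-2p+2$ for large $n\ge 6400(p-1)^2$. In this paper we determine $\cex(n,C_n^{p-1})$ and $\CEX(n,C_n^{p-1})$ for all $n$ and $p$. Since $C_n^{p-1}=K_n$ for $n<2p$, we assume $n\ge 2p$. Put $k=\lfloor n/p\rfloor$ and
$$Q_{n,p}=\begin{cases}K_{k+1}^-,&\mbox{if $p$ divides $n$,}\\ K_{k+1},&\mbox{otherwise.}\end{cases}$$
We prove the following.

\medskip
{\bf Theorem 1.4.}\ \ {\it If $p\ge2$ and $n\ge 2p$, then
$$\cex(n,C_n^{p-1})=\min\{n-2p+2,\ e(Q_{n,p})\}.$$
Moreover, $\CEX(n,C_n^{p-1})$ consists of those of the graphs $S_{n-2p+2}(n)$ and $Q_{n,p}(n)$ that have this number of edges.}
\medskip

Comparing the two terms gives the exact point from which the formula of Theorem 1.3 is always valid. It also shows that for large cliques, the number of edges that forces $kK_p$ forces all of $C_{kp}^{p-1}$, with one exception.

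\medskip
{\bf Corollary 1.5.}\ \ {\it Let $p\ge3$.

1. $\ex(n,C_n^{p-1})=\binom{n-1}2+2p-3$ for every $n\ge 2p(p-1)$, but not for $n=2p(p-1)-1$.

2. If $2\le k\le 2p-4$, then every graph with $kp$ vertices and more than $\ex(kp,kK_p)$ edges contains $C_{kp}^{p-1}$, unless its complement is $K_{k+1}^-(kp)$.}
\medskip

For Tur\'an numbers of powers of paths, see \cite{XKXZ,Yuan}.

In Section 2 we check the constructions, prove two extension lemmas, and state Theorem 2.7, which covers the main case of Theorem 1.4. We prove Theorem 2.7 in Section 3 and deduce Theorem 1.4 in Section 4. Section 5 lists what remains open.

\section{Preliminaries}

\hskip\parindent We work in the complement. An $n$-vertex graph $G$ is {\it $p$-spaced} if its vertices can be placed bijectively at the positions $0,\ldots,n-1$ of a cycle so that adjacent vertices are at cyclic distance at least $p$. Thus $G$ is $p$-spaced if and only if $\ol G$ contains $C_n^{p-1}$. The statement that $F(n)$ is $p$-spaced always includes the statement that $F$ has at most $n$ vertices.

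We call $S_{n-2p+2}(n)$ and $Q_{n,p}(n)$ the {\it exceptional} graphs for $(n,p)$.

\medskip
{\bf Claim 2.1.}\ \ {\it The exceptional graphs are not $p$-spaced.}

\smallskip
{\bf Proof of Claim 2.1.}\ \ Exactly $n-2p+1$ positions are at distance at least $p$ from a given position, which excludes the star. A copy of $K_{k+1}$ needs a cycle of length at least $(k+1)p>n$. If $n=kp$, then each copy of $K_k$ fills a residue class modulo $p$. The two copies of $K_k$ in $K_{k+1}^-$ are distinct and intersect, so they cannot both do this. \ $\Box$
\medskip

Apart from Theorem 1.2, the only known result that we use is Chv\'atal's theorem.

\medskip
{\bf Theorem 2.2.} \cite{Chv}\ \ {\it If a graph with degrees $d_1\le\dots\le d_n$, where $n\ge 3$, has no Hamilton cycle, then $d_i\le i$ and $d_{n-i}\le n-i-1$ for some $i$ with $1\le i<n/2$.}

\medskip
{\bf Lemma 2.3.}\ \ {\it Let $k\ge2$, let $F$ be a graph with $N$ vertices and minimum degree $\delta$, and let $X\subseteq V(F)$ with $N-|X|\le 2k$. Suppose that $(F-X)(2k)$ is not $2$-spaced. Then there is an $i$ with $1\le i\le k-1$ such that at least $i$ vertices of $F-X$ have degree at least $2k-1-i$ in $F-X$, the number $j=N-2k+i$ satisfies $j\ge|X|$, and}
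\begin{equation}\label{chv}
2e(F)\ge i(2k-1-i)+2(k-i)\max\{i,\delta\}+j\delta .
\end{equation}

{\bf Proof.}\ \ Apply Theorem 2.2 to the complement of $(F-X)(2k)$. We obtain $2k-i$ vertices of degree at least $i$ in $(F-X)(2k)$, of which $i$ have degree at least $2k-1-i$. These vertices are not isolated, so they lie in $F-X$. The other $j$ vertices of $F$ include $X$. Summing the degrees in $F$ gives \eqref{chv}. \ $\Box$
\medskip

We will evaluate \eqref{chv} with the identity
\begin{equation}\label{id}
i(2k-1-i)+2(k-i)c=2kc+i(2k-1-2c-i).
\end{equation}
For $i=k-1$, the right side of \eqref{chv} is at least $k^2+k-2+j\delta$.

The next lemma adds one vertex and keeps the spacing.

\medskip
{\bf Lemma 2.4.}\ \ {\it Let $v$ be a vertex of an $n$-vertex graph $G$. If $G-v$ is $p$-spaced and $2(p-1)d_G(v)<n-1$, then $G$ is $p$-spaced.}

\smallskip
{\bf Proof.}\ \ Inserting $v$ into one of the $n-1$ gaps of the cycle decreases no distance. Each neighbor of $v$ forbids only the $p-1$ nearest gaps on each side, so some gap is allowed. \ $\Box$
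\medskip

Our main tool adds $k$ vertices and raises the spacing by one. Fix $k$. A set $X\subseteq V(G)$ with $|X|\le k$ is {\it light} if the numbers $a_1\ge\dots\ge a_{|X|}$ of neighbors that its vertices have outside $X$ satisfy
$$2a_i\le k-i\quad\mbox{for all }i.$$
The lemma below is a cyclic analog of the extension lemma for equitable colorings of Kostochka, Pelsmajer and West \cite{KPW}.

\medskip
{\bf Lemma 2.5.}\ \ {\it Let $k\ge2$ and $p\ge3$, and let $G$ have $kp$ vertices. If $R$ is a light $k$-set and $G-R$ is $(p-1)$-spaced, then $G$ is $p$-spaced.}

\smallskip
{\bf Proof.}\ \ Cut the cyclic order of $G-R$ into $k$ segments of $p-1$ vertices, and insert an empty slot after each segment. Each of the two arcs between adjacent vertices of $G-R$ had length at least $p-1$. So it receives a slot and now has length at least $p$. Any two slots are at distance at least $p$.

Each vertex of $G-R$ is at distance less than $p$ from exactly two slots. Hence the $i$-th vertex of $R$ can use at least $k-2a_i\ge i$ slots, and we can fill the slots greedily. \ $\Box$

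\medskip
{\bf Corollary 2.6.}\ \ {\it Let $k\ge2$.

(a) If $q\ge 2$ and $F(kq)$ is $q$-spaced, then $F(n)$ is $p$-spaced for all $p\ge q$ and $n\ge kp$.

(b) If $X$ is light in $F$ and $(F-X)(2k)$ is $2$-spaced, then $F(3k)$ is $3$-spaced.}

\smallskip
{\bf Proof.}\ \ For (a), add isolated vertices using Lemmas 2.5 and 2.4. For (b), apply Lemma 2.5 to the union of $X$ and $k-|X|$ of the added isolated vertices. \ $\Box$
\medskip

Most of the work goes into the case where $p$ divides $n$. Here $n-2p+2=(k-2)p+2$.

\medskip
{\bf Theorem 2.7.}\ \ {\it Let $k\ge3$ and $p\ge2$, and let $G$ be a graph on $kp$ vertices with
$$e(G)\le (k-2)p+2\quad\mbox{and}\quad e(G)\le\binom{k+1}2-1 .$$
Then $G$ is $p$-spaced or exceptional for $(kp,p)$.}

\section{Proof of Theorem 2.7}

\hskip\parindent We use induction on $p$. To apply Lemma 2.5 we look for a light $k$-set that meets at least $k-2$ edges. We build it from vertices of small degree. If these run out, then what is left, apart from isolated vertices, has minimum degree at least $(k-1)/2$. In the first subsection we show that such a graph already fits on a cycle of length $2k$ or $3k$.

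\subsection{Graphs with large minimum degree}

{\bf Lemma 3.1.}\ \ {\it Let $k\ge3$, and let $F\ne K_{k+1}^-$ be a graph with $\delta(F)\ge\max\{2,\frac{k-1}2\}$ and $e(F)\le\binom{k+1}2-1$. Then $F(2k)$ is $2$-spaced, or else $e(F)\ge3k-4$ and $F(3k)$ is $3$-spaced.}

\smallskip
{\bf Proof.}\ \ Let $N=|V(F)|$ and $\delta=\delta(F)$. We have
\begin{equation}\label{budget}
N\delta\le 2e(F)\le k^2+k-2=(2k+4)\frac{k-1}2 ,
\end{equation}
so $N\le 2k+4$. We first list the ways in which Lemma 2.3 can apply.

\medskip
{\bf Claim 3.2.}\ \ {\it Suppose that $N-|X|\le2k$ and $(F-X)(2k)$ is not $2$-spaced. Let $i$ and $j\ge|X|$ be given by Lemma 2.3. Then one of the following holds.

(a) $\delta=k/2$, $j=0$, and either $i=1$ or $(k,i)=(4,2)$.

(b) $\delta=(k-1)/2$, $k\ge5$, and either $j=0$, or $i=1$ and $j\le2$, or $(k,i,j)=(5,2,1)$.

\noindent In (a), and in (b) when $(i,j)\in\{(1,2),(2,1)\}$, the graph $F$ has $i$ vertices of degree $2k-1-i$, and all its other vertices have degree $\delta$.}

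\smallskip
{\bf Proof of Claim 3.2.}\ \ If $i=k-1$, then \eqref{chv} and \eqref{budget} give $j=0$ and $2e(F)=k^2+k-2$. Then $N=k+1$ and $F=K_{k+1}^-$, which is excluded. So $i\le k-2$.

Suppose that $\max\{i,\delta\}\ge k/2$. By \eqref{chv} and \eqref{id},
$$2e(F)\ge k^2+i(k-1-i)+j\delta\ge k^2+k-2 .$$
So equality holds throughout. Hence $j=0$, $\max\{i,\delta\}=k/2$ and $i\in\{1,k-2\}$. In particular $k$ is even, $\delta=k/2$, and $i=k-2$ is possible only for $k=4$. This is (a).

Otherwise $\delta=(k-1)/2\ge 2$ and $i\le\delta$. Now
\begin{equation}\label{odd}
2e(F)\ge k^2-k+i(k-i)+j\delta ,
\end{equation}
so $i(k-i)+j\delta\le 2k-2$. For $i=1$ this gives $j\le2$. For $i=2$ it gives $j\delta\le2$. For $i\ge3$ we have $k\ge7$ and $3(k-3)+j\delta\le 2k-2$, so $j=0$. This is (b).

In the cases named in the last sentence of the claim, equality holds in \eqref{chv} and $\max\{i,\delta\}=\delta$. This determines the degrees. \ $\Box$
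\medskip

Assume that $F(2k)$ is not $2$-spaced, possibly because $N>2k$. We first check that $2e(F)\ge 6k-8$.

If $N\le 2k$, apply Claim 3.2 with $X=\emptyset$. In (a), $2e(F)=k^2+k-2\ge6k-8$. In (b), \eqref{odd} gives $2e(F)\ge k^2-1\ge 6k-8$, since $k\ge5$. Now let $N\ge 2k+1$. For $k\le4$ we have $2e(F)\ge 2N\ge 6k-8$. For $k\ge5$ we have $2e(F)\ge(2k+1)(k-1)/2\ge 6k-8$, since $(2k-3)(k-5)\ge0$.

Call $X$ {\it good} if $X$ is light in $F$ and $(F-X)(2k)$ is $2$-spaced. By Corollary 2.6(b), a good set finishes the proof. Call an edge {\it short} if the degrees of its ends sum to at most $k$. These degrees are at most $(k+1)/2$ and $k/2$, so the two ends of a short edge form a light set. The {\it excess} of a vertex $v$ is $d_F(v)-\delta$.

\medskip
{\bf Case 1.}\ \ {\it $N\ge2k+3$.} By \eqref{budget}, $\delta=(k-1)/2$, and the total excess is at most $(2k+4-N)\delta$.

If $N=2k+4$, then $F$ is $\delta$-regular. Let $X$ consist of the vertices of a path with two edges and one further vertex. Their numbers of neighbors outside $X$ are at most $\delta,\delta-1,\delta-1,\delta-2$ in some order, so $X$ is light.

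If $N=2k+3=4\delta+5$, then at most $\delta$ vertices have positive excess, and their degrees sum to at most $\delta^2+\delta$. The degrees of the other vertices sum to at least $(3\delta+5)\delta$, so two vertices of degree $\delta$ are adjacent. Together with a third vertex of degree $\delta$ they form a light set $X$.

In both situations $N-|X|=2k$ and $|X|\ge3$. Claim 3.2 always gives $j\le2$, so $X$ is good.

\medskip
{\bf Case 2.}\ \ {\it $N\in\{2k+1,2k+2\}$.} If no edge is short, then, as $\delta\ge (k-1)/2$,
$$N=\sum_{xy\in E(F)}\Big(\frac1{d_F(x)}+\frac1{d_F(y)}\Big)\le\frac{(k+2)(k-1)}2\Big(\frac2{k-1}+\frac2{k+3}\Big)=\frac{2(k+1)(k+2)}{k+3}<2k+1 ,$$
a contradiction. Let $X$ be the set of ends of a short edge, and suppose that $X$ is not good. Then $j\ge2$ in Claim 3.2, so $\delta=(k-1)/2$ and $(i,j)=(1,2)$. Thus one vertex $z$ has degree $2k-2$, and all others have degree $\delta\ge2$.

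Let $X'$ be the set of ends of an edge of $F-z$ that has an end adjacent to $z$. This edge is short. If $X'$ were not good, then again $i=1$, and $F-X'$ would have a vertex of degree at least $2k-2$. It has none, so $X'$ is good.

\medskip
{\bf Case 3.}\ \ {\it $N\le2k$ and $\delta\ge k/2$.} Claim 3.2(a) holds for $X=\emptyset$. If $i=1$, then all vertices but one have degree $k/2\ge2$, so $F$ has a short edge. Its ends form a good set, because (a) requires $j=0$.

If $(k,i)=(4,2)$, then $F=K_2\vee\ol K_4$. Place $K_2$ at $0,3$ and $\ol K_4$ at $6,7,8,9$. This shows directly that $F(12)$ is $3$-spaced.

\medskip
{\bf Case 4.}\ \ {\it $N=2k$ and $\delta=(k-1)/2$.} Here $j=i$ in every application of Claim 3.2, so $i=j=1$. Thus the ends of any short edge form a good set.

Taking $X=\emptyset$ gives a vertex $z$ of degree at least $2k-2=4\delta$. By \eqref{budget} the total excess is at most $4\delta$, so the vertices other than $z$ have total excess at most $\delta$. Hence at least $3\delta+1$ vertices have degree $\delta$, and each of them has at least $\delta-1$ neighbors other than $z$. If no edge is short, then these neighbors have excess at least $2$. There are at most $\delta/2$ such vertices, and their degrees sum to at most $\delta^2/2+\delta$. But $(3\delta+1)(\delta-1)>\delta^2/2+\delta$ for $\delta\ge2$. So a short edge exists.

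\medskip
{\bf Case 5.}\ \ {\it $N\le2k-1$ and $\delta=(k-1)/2$.} A vertex $x$ of degree $\delta$ forms a light set. If $\{x\}$ is not good, then $1\le j\le i-1$ in Claim 3.2, so $(k,i,j)=(5,2,1)$. Then $F$ has two vertices of degree $7$ and seven of degree $2$. Choose a vertex $x'$ of degree $2$ adjacent to a vertex of degree $7$. If $\{x'\}$ were not good, then $F-x'$ would have two vertices of degree at least $7$, which is false. \ $\Box$

\subsection{Choosing a light set}

\hskip\parindent For $p=2$, Theorem 2.7 follows from Theorem 1.2. Let $p\ge3$, assume the theorem for $p-1$, and let $G$ satisfy its hypotheses. Assume that $G$ is not exceptional. For $X\subseteq V(G)$, let $c(X)$ be the number of edges with at least one end in $X$.

A graph with $m$ vertices and $e$ edges has at least $m-e$ components that are trees, counting isolated vertices. So $G$ has at least $2p-2$ such components. If $G$ has two isolated vertices, let $X_0$ consist of two of them. Otherwise $G$ has at least $2p-3\ge p$ tree components with two or more vertices, and we let $X_0$ be the vertex set of a smallest one. In both cases $2\le|X_0|\le k$, no edge leaves $X_0$, and $c(X_0)\ge|X_0|-2$.

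Starting from $X=X_0$, repeat the following step as long as possible:
$$\parbox{0.85\hsize}{\it if $c(X)<k-2$ and some vertex $v$ satisfies $1\le d_{G-X}(v)<\max\{2,\frac{k-1}2\}$, then add $v$ to $X$.}$$
Each step increases $c(X)$ by $d_{G-X}(v)\ge1$. So $c(X)\ge|X|-2$ throughout, and the final set $X$ has at most $k$ vertices.

\medskip
{\bf Claim 3.3.}\ \ {\it Let $R\supseteq X$ be a $k$-set such that every vertex of $R\setminus X$ has degree at most $1$ in $G-X$. Then $R$ is light.}

\smallskip
{\bf Proof of Claim 3.3.}\ \ Let $a_1\ge\dots\ge a_k$ be the numbers of neighbors outside $R$. Since $X_0\subseteq R$, we have $a_{k-1}=a_k=0$. Suppose that $2a_i\ge k-i+1$ for some $i\le k-2$. Then $a_i\ge2$, so the $i$ vertices corresponding to $a_1,\ldots,a_i$ were added in the steps above. When added, each had degree at least $a_i$ and at most $(k-2)/2$. Hence $i\ge3$. Just before the last of them was added,
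$$c(X)\ge\frac{(i-1)(k-i+1)}2\ge k-2,$$
because $i-1$ and $k-i+1$ are at least $2$ and sum to $k$. So that step was not allowed, a contradiction. \ $\Box$

\subsection{$c(X)\ge k-2$}

\hskip\parindent Put $\ell=(k-2)(p-1)+2$. The graph $G-X$ has at most $\ell$ edges, so it has at least
$$kp-|X|-\ell=k-|X|+2p-4$$
tree components. Choose a vertex of degree at most $1$ in each of $k-|X|$ of them, and add these vertices to $X$. By Claim 3.3, the resulting set $R$ is light. We have $e(G-R)\le\ell$ and $e(G-R)\le\binom{k+1}2-2$. By the induction hypothesis and Lemma 2.5, we are done unless $G-R=S_\ell(k(p-1))$.

Assume that this happens. Then $c(R)=c(X)=k-2$, $e(G)=(k-2)p+2$, and $G-X$ consists of a star $S_\ell$ and isolated vertices. Let $z$ be the center of this star. Note that $\ell\ge4$.

If $|X|<k$, replace one vertex of $R\setminus X$ by a leaf of the star. The new set is light by Claim 3.3, and its removal leaves $S_{\ell-1}(k(p-1))$. This graph is not exceptional, so we are done as before.

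If $|X|=k$, then $c(X)=|X|-2$. Hence $X_0$ consists of two isolated vertices, and each added vertex had degree $1$ when it was added. It follows that $G$ is a forest. Since $G$ is not exceptional, it has an edge $xy$ not incident with $z$. We can choose it so that either $x$ is adjacent to $z$, or $xy$ lies outside the component of $z$. Let $w\notin\{x,y\}$ be a neighbor of $z$. Let $B$ be the subforest with edges $xy$, $zw$ and, if present, $zx$.

As $e(G)-3\ge k-2$, we can delete $k-2$ vertices from $G$ one at a time, each of degree $1$ in the current forest and not in $B$. Together with $X_0$ they form a light $k$-set $R'$. The graph $G-R'$ is a forest with $\ell$ edges, two of which are disjoint, so it is not exceptional. By the induction hypothesis and Lemma 2.5, $G$ is $p$-spaced.

\subsection{$c(X)<k-2$}

\hskip\parindent Let $F$ be obtained from $G-X$ by deleting its isolated vertices. Since no further step is possible, $F$ is empty or $\delta(F)\ge\max\{2,\frac{k-1}2\}$. Also $F\ne K_{k+1}^-$, as otherwise the bound on $e(G)$ would give $G=K_{k+1}^-(kp)$. So Lemma 3.1 applies unless $F$ is empty, in which case $F(2k)$ is trivially $2$-spaced.

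Suppose that $F(2k)$ is $2$-spaced or that $p\ge4$. By Lemma 3.1 and Corollary 2.6(a), $F(k(p-1))$ is $(p-1)$-spaced. In particular, $G-X$ has at least $k-|X|$ isolated vertices. Add this many of them to $X$. We obtain a light $k$-set $R$ with $G-R=F(k(p-1))$, and Lemma 2.5 applies.

Otherwise $p=3$ and, by Lemma 3.1, $e(F)\ge3k-4\ge e(G)$. Thus $G=F(3k)$, which is $3$-spaced by the same lemma. This proves Theorem 2.7. \ $\Box$

\section{Proof of Theorem 1.4}

\hskip\parindent When $p$ does not divide $n$, we remove one vertex at a time. Again we first deal with large minimum degree.

\medskip
{\bf Lemma 4.1.}\ \ {\it Let $k,p\ge3$ and $n\ge kp+1$. If $F\ne K_{k+1}$ satisfies $\delta(F)\ge\frac{k+1}2$ and $e(F)\le\binom{k+1}2$, then $F(n)$ is $p$-spaced.}

\smallskip
{\bf Proof.}\ \ Let $N=|V(F)|$ and $\delta=\delta(F)$. Then $N\le2k$. By Corollary 2.6(a), we may assume that $F(2k)$ is not $2$-spaced. Apply Lemma 2.3 with $X=\emptyset$, and recall that $2e(F)\le k^2+k$.

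If $i=k-1$, then $2e(F)\ge k^2+k-2+j\delta$. So either $j=0$ and $F=K_{k+1}^-$, or $j=1$, $\delta=2$, $k=3$, $N=5$ and $e(F)=6$.

If $i\le k-2$, then \eqref{id} with $c=(k+1)/2$ gives $2e(F)\ge k^2+k+i(k-2-i)+j\delta$. So equality holds, $i=k-2$, $j=0$ and $\max\{i,\delta\}=(k+1)/2$. Hence either $k=5$ and $F=K_3\vee\ol K_4$, or again $k=3$, $N=5$ and $e(F)=6$.

There are three graphs with five vertices, six edges and minimum degree at least $2$. They are $K_{2,3}$, two triangles sharing a vertex, and $C_5$ with a chord. The following table places each of our five graphs on a cycle of length $kp+1$.

\begin{center}
\begin{tabular}{l|l}
$K_{k+1}^-$ & nonadjacent pair at $0,1$; the others at $p+1,2p+1,\ldots,(k-1)p+1$\\
$K_3\vee\ol K_4$ & triangle at $0,p,2p$; the others at $3p,\ldots,3p+3$\\
$K_{2,3}$ & parts at $0,1$ and at $p+1,p+2,p+3$\\
two triangles & triangles at $0,p,2p$ and at $0,p+1,2p+1$\\
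$C_5$ with a chord & triangle at $0,p,2p$, and the path $0,\,p+1,\,2p+1,\,p$
\end{tabular}
\end{center}

\noindent Thus $F(kp+1)$ is $p$-spaced. By Lemma 2.4, so is $F(n)$. \ $\Box$

\medskip
{\bf Proof of Theorem 1.4.}\ \ By Claim 2.1, it suffices to show that every non-exceptional $n$-vertex graph $G$ with
\begin{equation}\label{hyp}
e(G)\le\min\{n-2p+2,\ e(Q_{n,p})\}
\end{equation}
is $p$-spaced. By Theorem 1.2, we may assume that $p\ge3$.

Suppose first that $k=2$. If $n=2p$, then $e(G)\le2$ and the edges of $G$ are disjoint. Place the ends of each edge at opposite positions. Now let $n\ge2p+1$. Then $e(G)\le3$ and $G$ has no triangle. If $G=S_3(n)$, then $n\ge2p+2$, and we place the center at $0$ and the leaves at $p,p+1,p+2$. Otherwise $G=F(n)$, where $F$ is a union of disjoint paths on at most $6$ vertices. On $2p+1$ positions, the pairs at distance $p$ form a cycle of length $2p+1$, and this cycle contains $F$. So $F(2p+1)$ is $p$-spaced, and by Lemma 2.4 so is $G$.

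Now fix $k\ge3$ and use induction on $n$, where $kp\le n<(k+1)p$. The case $n=kp$ is Theorem 2.7. Let $n>kp$ and assume that $G$ has an edge. If every non-isolated vertex has degree at least $(k+1)/2$, then Lemma 4.1 applies.

So let $v$ be a vertex with $1\le d_G(v)\le k/2$. Then $2(p-1)d_G(v)<n-1$. The graph $G-v$ satisfies \eqref{hyp} with $n-1$ in place of $n$. By the induction hypothesis and Lemma 2.4, we are done unless $G-v$ is exceptional for $(n-1,p)$. Since $e(G-v)<\binom{k+1}2$, there are two cases. In both of them $d_G(v)=1$ by \eqref{hyp}. Let $x$ be the neighbor of $v$.

\medskip
{\bf Case 1.}\ \ {\it $G-v=S_{n-2p+1}(n-1)$.} This star has at least five leaves. Its center is not $x$, because $G$ is not exceptional. Let $w\ne x$ be a leaf of the star. Then $d_G(w)=1$, and $G-w$ is a forest with two disjoint edges. So $G-w$ is not exceptional, and we use $w$ in place of $v$.

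\medskip
{\bf Case 2.}\ \ {\it $n=kp+1$ and $G-v=K_{k+1}^-(kp)$.} Place $K_{k+1}^-$ as in the table above. If $x$ is not one of its vertices, place $x$ at any free position. Exactly $(k-2)p+2\ge 3k-4>k+1$ positions are at distance at least $p$ from $x$, and at most $k+1$ of them are occupied. Put $v$ at a free one. All remaining vertices are isolated and can be placed arbitrarily. \ $\Box$

\section{Concluding remarks}

\hskip\parindent 1. Theorem 1.4 settles only the spanning problem. We have not determined $\ex(n,C_m^{p-1})$ for $m<n$, which would be the full counterpart of the problem studied in \cite{KPZ}. Nor does the theorem settle Seymour's conjecture, in which the complement may have far more edges than \eqref{hyp} allows.

2. For powers of Hamilton paths, the constructions analogous to those of Claim 2.1 suggest the statement below, which we have not proved. For $n=kp$ it says that $P_n^{p-1}$ has the same Tur\'an number as its subgraph $kK_p$.

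\medskip
{\bf Conjecture 5.1.}\ \ {\it Let $n>p\ge2$, and let $P_n$ be the $n$-vertex path. Put $\varepsilon=1$ if $p$ divides $n-1$ and $\varepsilon=0$ otherwise. Then
$$\cex(n,P_n^{p-1})=\min\left\{n-p+1,\ \binom{\lceil n/p\rceil+1}2-\varepsilon\right\}.$$}

\end{document}
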